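\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}
\usepackage[margin=0.75in]{geometry}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ep}{\epsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\bbe}{\mathbf{e}}
\newcommand{\bbp}{\mathbf{p}}
\newcommand{\bbq}{\mathbf{q}}
\newcommand{\bbr}{\mathbf{r}}
\newcommand{\bbv}{\mathbf{v}}
\newcommand{\bbx}{\mathbf{x}}
\newcommand{\bby}{\mathbf{y}}
\newcommand{\bbz}{\mathbf{z}}
\newcommand{\bbA}{\mathbf{A}}
\newcommand{\bbH}{\mathbf{H}}
\newcommand{\bbI}{\mathbf{I}}
\newcommand{\bbK}{\mathbf{K}}
\newcommand{\bbM}{\mathbf{M}}
\newcommand{\bbZ}{\mathbf{Z}}
\newcommand{\trans}{^{\top}}
\newcommand{\vol}{\mathsf{volume}}
\newcommand{\DF}{\mathsf{D}F}
\newcommand{\parabold}[1]{\smallskip\noindent\textbf{#1}}
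\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sech}{sech}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\title{Slow Butterflies in MinMax Optimization:\\
Long-Run Chaos of Online Learning in Zero-Sum Games at Every Step-Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
``Does the flap of a butterfly's wings in Brazil set off a tornado in Texas?'' -- Edward Lorenz~\cite{Lorenz}, 1972.
\end{quote}

\begin{abstract}
Cheung and Piliouras proved that Multiplicative Weights Updates (MWU) in a zero-sum game expands volume exponentially,
provided that the step-size is small, and only until the strategies approach the boundary of the simplex.
We remove the first restriction and determine what happens without the second.
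The following hold for \emph{every} constant step-size.
\begin{itemize}[leftmargin=0.2in]
\item \textbf{Volume expansion:} MWU is a diffeomorphism of the payoff space, and the expansion theorem holds with a better rate.
\item \textbf{Exponential chaos is transient:} In every zero-sum game, the topological entropy is zero,
and so are all Lyapunov exponents of almost every starting point.
\item \textbf{A slower chaos is permanent:} In Matching-Pennies there are times $T_j=\Theta(j^2)$ at which a player follows
any prescribed infinite sequence of Heads and Tails, from a suitable start arbitrarily near the equilibrium.
This is optimal: the number of distinguishable plays of length $T$ is $e^{\Theta(\sqrt T)}$.
There are also starting points with no butterfly effect at all.
\end{itemize}
The first two results extend to graphical constant-sum games and to a broad family of Follow-the-Regularized-Leader (FTRL) algorithms.
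\end{abstract}

\parabold{Keywords.} Zero-Sum Games, Multiplicative Weights Updates, Volume of Flow, Lyapunov Exponents, Topological Entropy, Standard Map.

\section{Introduction}

The minimax theorem gives a sharp prediction for zero-sum games, but the standard learning algorithms meet it only on average.
Their day-to-day strategies drift to the boundary of the simplex~\cite{BP18,Cheung18}.
Cheung and Piliouras~\cite{CP19} showed that this drift also magnifies uncertainty.
Consider an $n\times m$ zero-sum game $\bbA$, at distance $c(\bbA)$ from the trivial games. Their main theorem says that if the step-size satisfies
\begin{equation}\label{eq:old}
\ep~\le~\min\left\{1/(32n^2m^2)~,~\delta^2c(\bbA)^2/8\right\},
\end{equation}
then each MWU step multiplies volume in the dual (payoff) space by at least $1+\ep^2\delta^2c(\bbA)^2/8$,
as long as every strategy has probability at least $\delta$.
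The later extensions~\cite{CP20,CT21} also need a small step-size, and also stop when the flow leaves a prescribed region.

We first show that~\eqref{eq:old} is unnecessary (Theorem~\ref{th:volume}).
The restriction to the interior matters more, because typical trajectories spend almost none of their time there.
Volumes and distances grow at most polynomially in the long run~\cite{CP19}, but this does not rule out chaos,
since a chaotic system folds as well as stretches. The natural question is therefore:
\begin{center}
\textbf{\emph{Does MWU in a zero-sum game stay chaotic forever, and if so, at what rate?}}
\end{center}

At the exponential rate, the answer is no, for every game and every step-size (Theorem~\ref{th:zero}).
For instance, if no row or column of $\bbA$ has a repeated entry, then from almost every start an infinitesimal error grows
by a factor of at most $\exp(\calO(T^{1-1/(n+m-2)}))$ in $T$ steps.

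At a slower rate, the answer can be yes. For Matching-Pennies, the leading example of~\cite{CP19}, we find the exact order
at every step-size (Theorem~\ref{th:MP}). The first $T$ rounds of play can encode $\Theta(\sqrt T)$ bits of the starting point.
A perturbation of size $e^{-\Omega(\sqrt T)}$ can turn almost-certain Heads into almost-certain Tails by time $T$.
These statements concern the mixed strategies themselves, and they hold for all large $T$.
The chaos is not present everywhere, however: some starting points are Lyapunov stable.
This is consistent with the finite-time theorems of~\cite{CP19,CP20,CT21},
but it refutes the informal reading that every small set of initial conditions must blow up.

\parabold{Methodology --- Volume, Energy and a Standard Map.}
Two quantities never decrease along MWU: the Jacobian determinant and a convex energy.
The first typically grows only polynomially, and we show that the second always grows sublinearly.
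Over a period in which neither grows, the linearized dynamic is essentially a shear. This gives the upper bounds.
For the lower bound, we show that the quarter-turns of the Matching-Pennies spiral converge to an explicit area-preserving map,
a relative of Chirikov's standard map. We prove that this map has both symbolic dynamics and a stable fixed point.

\parabold{A Note About What Remains Open.}
Our bounds match in Matching-Pennies. We do not know the optimal exponent of $T$ in larger games.
We also do not know whether the starting points with sensitivity $e^{\Theta(\sqrt T)}$ have positive measure.
The analogous result for the standard map at large parameters has only recently been announced~\cite{OpenAI,Slij}, and it does not cover our map.
Finally, the constants in our lower bound depend on $\ep$ and are not explicit.

\parabold{Related Work.}
The closest work is~\cite{CP19,CP20,CT21}. Playing volume growth against a polynomial upper bound is an idea of~\cite{CP19}.
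In~\cite{CP20} it is used to prove \emph{extremism}: for small step-sizes and suitably regular games,
a dense set of starting points returns infinitely often near pure strategy profiles.
Theorem~\ref{th:zero}(b) gives this for every step-size, almost every starting point, and all but a vanishing fraction of the time.
Chaos in zero-sum games has also been studied for continuous-time replicator dynamics~\cite{SAF} and fictitious play~\cite{vS}.
The earlier proofs of permanent chaos for MWU that we know concern non-zero-sum games, such as congestion games~\cite{PPP,CFMP}.

Monotonicity of the energy is known~\cite{BP18,Cheung18,WTP}.
Our bound on its growth adapts Robinson's induction for fictitious play~\cite{Robinson} and has Shapiro's exponent~\cite{Shapiro}.
For fictitious play, the exponent must depend on the dimension~\cite{ALW}.
As a by-product, MWU self-play with any constant step-size has total regret $\calO(T^{1-1/(n+m-2)})$ in every zero-sum game.
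Sublinearity without a rate can be deduced from~\cite{LC}. For gradient descent, $\calO(\sqrt T)$ bounds are known
in $2\times 2$ games~\cite{BP19} and, under further conditions, in Rock-Paper-Scissors games~\cite{LPSW}.
The division of a trajectory into phases of linearly growing length appears in both papers.

Our study of the limit map uses Moser's stability theorem~\cite{SM}, Angenent's method of sub- and supersolutions~\cite{Angenent},
and the idea of Ushiki's theorem~\cite{Ushiki} that entire planar diffeomorphisms have no saddle connections.
Our map has poles, so the last of these needs a new proof. For the topological entropy of the standard map itself, see~\cite{Oliveira}.

\section{Preliminary}

The game is $(\bbA,-\bbA)$ with $\bbA\in[-1,1]^{n\times m}$ and $n,m\ge2$. We put $d:=n+m-2$.
Unmarked norms are Euclidean or operator norms.
Hidden constants may depend on the game, on $\ep$, and on other parameters fixed in a statement.
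They depend on the starting point only when the statement is about almost every starting point, or about a fixed one.

\parabold{MWU in the Dual Space.}
A point $\bbr=(\bbp,\bbq)\in\rr^{n+m}$ of the \emph{dual space} determines mixed strategies $\bbz=(\bbx,\bby)$ in the \emph{primal space},
with $x_j\propto e^{p_j}$ and $y_k\propto e^{q_k}$. Thus $\bbz=\nabla\Phi(\bbr)$, where
$\Phi(\bbr):=\ln\sum_je^{p_j}+\ln\sum_ke^{q_k}$ is the \emph{energy}. One step of MWU with step-size $\ep>0$ is the map
\begin{equation}\label{eq:F}
F(\bbr)~:=~\bbr+\ep\bbK\nabla\Phi(\bbr),\qquad \bbK:=\begin{bmatrix}0&\bbA\\-\bbA\trans&0\end{bmatrix}.
\end{equation}
We write $\bbr^t=F^t(\bbr^0)$, $\bbz^t=\nabla\Phi(\bbr^t)$ and $S(t)=F^t(S)$.
The Jacobian of $F$ is $\bbM=\bbI+\ep\bbK\bbH$, where $\bbH=\nabla^2\Phi$ is block diagonal with blocks
$\bbH_\bbx=\diag(\bbx)-\bbx\bbx\trans$ and $\bbH_\bby$.
Note that $0\preceq\bbH\preceq\bbI$, and that $\bbv\trans\bbH_\bbx\bbv=\Var_\bbx(\bbv)$ is the variance of $v_j$ for $j\sim\bbx$.
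The second-order coefficient studied in~\cite{CP19} is
\[
C(\bbr)~:=~\tfrac12\,\|\bbH^{1/2}\bbK\bbH^{1/2}\|_{\mathsf F}^2~=~\tr(\bbH_\bbx\bbA\bbH_\bby\bbA\trans).
\]

Following~\cite{CP19}, $R(\delta)$ is the set of $\bbr$ at which all probabilities are at least $\delta$,
and $c(\bbA)$ is the least possible difference between the largest and smallest entries of a matrix $(A_{jk}-a_j+b_k)$.
The game is \emph{trivial} if $c(\bbA)=0$.
Let $\Pi$ denote the orthogonal projection onto vectors with sum zero, and let $\bar\bbA:=\Pi\bbA\Pi$.
This matrix has the form just described, so $c(\bbA)^2\le2\|\bar\bbA\|_{\mathsf F}^2$.

\parabold{Measures of Chaos.}
The \emph{Lyapunov exponents} of $\bbr$ are the exponential growth rates of the singular values of $\DF^T(\bbr)$, the Jacobian of the $T$-th iterate.
The point $\bbr$ is \emph{Lyapunov stable} if $\sup_{t\ge0}\|F^t(\bbr')-F^t(\bbr)\|\to0$ as $\bbr'\to\bbr$.
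Since $\nabla\Phi$ is Lipschitz, the mixed strategies then stay close too.

Two starting points are \emph{$(T,\eta)$-separated} if, at some time $t\le T$, their probabilities for some strategy differ by more than $\eta$.
Let $\calN(S,T,\eta)$ be the largest number of pairwise separated points in $S$.
The \emph{topological entropy} of MWU on the primal space is $\lim_{\eta\to0}\limsup_{T}\frac1T\ln\calN(\rr^{n+m},T,\eta)$.
By continuity, allowing starting points on the boundary of the primal space does not change the count.

\section{Volume Change at Every Step-Size}

\begin{lemma}\label{lm:det}
For every $\ep>0$, the map $F$ is a diffeomorphism of the dual space.
If $\pm\ii\tau_1,\pm\ii\tau_2,\dots$ are the non-zero eigenvalues of the skew-symmetric matrix $\bbH^{1/2}\bbK\bbH^{1/2}$, then
\[
\det(\bbM)~=~\prod_i(1+\ep^2\tau_i^2)~\ge~1+\ep^2C(\bbr).
\]
\end{lemma}

\begin{proof}
Sylvester's identity gives $\det(\bbM)=\det(\bbI+\ep\bbH^{1/2}\bbK\bbH^{1/2})$, which is the stated product.
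The inequality holds because $\sum_i\tau_i^2=C(\bbr)$. It remains to show that $F$ is bijective.

If $F(\bbr)=F(\bbr')$, then $\bbr-\bbr'=-\ep\bbK(\bbz-\bbz')$, so $\langle\bbr-\bbr',\bbz-\bbz'\rangle=0$.
By convexity, $\Phi(\bbr')=\Phi(\bbr)+\langle\bbz,\bbr'-\bbr\rangle$, which makes $\bbz$ a subgradient at $\bbr'$.
Hence $\bbz=\bbz'$ and $\bbr=\bbr'$.
For any $\bbr'$, the bounded continuous map $\bbr\mapsto\bbr'-\ep\bbK\nabla\Phi(\bbr)$ has a fixed point by Brouwer's theorem, so $F$ is onto.
\end{proof}

The $\tau_i$ are the non-zero singular values of $\bbH_\bbx^{1/2}\bbA\bbH_\bby^{1/2}$. Therefore
\[
\det(\bbM)~=~\det\big(\bbI+\ep^2\bbH_\bbx^{1/2}\bbA\bbH_\bby\bbA\trans\bbH_\bbx^{1/2}\big)
~=~\det\big(\bbI+\ep^2\bbH_\bby^{1/2}\bbA\trans\bbH_\bbx\bbA\bbH_\bby^{1/2}\big),
\]
which is monotone in each of $\bbH_\bby$ and $\bbH_\bbx$ in the semidefinite order.
In $R(\delta)$ we have $\Var_\bbx(\bbv)=\min_c\sum_jx_j(v_j-c)^2\ge\delta\|\Pi\bbv\|^2$,
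so $\bbH_\bbx\succeq\delta\Pi$, and likewise $\bbH_\bby\succeq\delta\Pi$. A change of variables now proves the following.

\begin{theorem}\label{th:volume}
Let both players use MWU with any step-size $\ep>0$, and let $S$ be measurable. Then $\vol(S(t))$ never decreases.
If $S(t)\subset R(\delta)$ for $0\le t<T$, then
\[
\vol(S(T))~\ge~\left[\det\big(\bbI+\ep^2\delta^2\bar\bbA\bar\bbA\trans\big)\right]^T\vol(S)
~\ge~\left(1+\frac{\delta^2c(\bbA)^2}{2}\,\ep^2\right)^T\vol(S).
\]
\end{theorem}

The bracketed factor equals $\det(\bbM)$ at the uniform strategies when $n=m=1/\delta$.
Since Lemma~\ref{lm:det} holds on the whole dual space, it also constrains individual trajectories for all time.

\begin{corollary}\label{co:log}
For almost every starting point, $\sum_{t<T}C(\bbr^t)=\calO(\log T)$.
\end{corollary}

\begin{proof}
Let $S$ be a cube of side $\ell$. Each coordinate moves by at most $\ep$ per step, so
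$\int_S\det\DF^T=\vol(S(T))\le(\ell+2\ep T)^{n+m}$.
By Markov's inequality, the part of $S$ on which $\det\DF^T>T^{n+m+1}$ has volume $\calO(1/T)$.
Apply the Borel--Cantelli lemma along $T=2^j$. As $\det\DF^T$ is non-decreasing in $T$, we get $\ln\det\DF^T=\calO(\log T)$ almost everywhere.
Finally, $C$ is bounded, so $C=\calO(\ln\det\bbM)$ by Lemma~\ref{lm:det}.
\end{proof}

In a non-trivial game, a typical trajectory thus spends only $\calO(\log T)$ of its first $T$ steps in $R(\delta)$.
The remaining steps decide the long-run behavior, and we turn to them now.

\section{Vanishing Lyapunov Exponents in Two-Person Zero-sum Games}

\subsection{Sublinear Growth of Energy}

Let $E_t:=\Phi(\bbr^{t+1})-\Phi(\bbr^t)$, and let $E(I):=\sum_{t\in I}E_t$ for an interval $I$ of times.
Since $\langle\bbz^t,\bbr^{t+1}-\bbr^t\rangle=0$, the increment $E_t$ is a Bregman divergence of $\Phi$.
The standard inequalities for a convex function with $1$-Lipschitz gradient give
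\begin{equation}\label{eq:bregman}
\tfrac12\|\bbz^{t+1}-\bbz^t\|^2~\le~E_t~\le~\langle\bbz^{t+1}-\bbz^t,\bbr^{t+1}-\bbr^t\rangle.
\end{equation}
On the segment from $\bbr^t$ to $\bbr^{t+1}$, every probability is at least $e^{-2\ep}$ times its initial value.
The same then holds for variances, so Taylor's formula gives
\begin{equation}\label{eq:var}
E_t~\ge~\tfrac12\ep^2e^{-2\ep}\left(\Var_{\bbx^t}(\bbA\bby^t)+\Var_{\bby^t}(\bbA\trans\bbx^t)\right).
\end{equation}

\begin{lemma}\label{lm:energy}
$E(I)=\calO(|I|^{1-1/d})$, uniformly over all starting points and all intervals $I$.
\end{lemma}

\begin{proof}
For a strategy $i$ of either player, let its \emph{lag} $\gamma_i^t\ge0$ be the largest entry of that player's dual vector minus $r_i^t$.
Lags change by at most $2\ep$ per step. Also $z_i^t\le e^{-\gamma_i^t}$, so $z_i^t\gamma_i^t\le1$.
Let $\Psi(\bbr):=\max_jp_j+\max_kq_k$, and note that $\Phi-\Psi$ is bounded.

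If $\bar\bbz$ is the average of $\bbz^t$ over $[s,s')$, then $\bbr^{s'}-\bbr^s=\ep(s'-s)\bbK\bar\bbz$ is orthogonal to $\bar\bbz$.
Writing this in terms of lags, we obtain
\begin{equation}\label{eq:lag}
E([s,s'))~=~\Psi(\bbr^{s'})-\Psi(\bbr^s)+\calO(1)~=~\sum_i\bar z_i\,(\gamma_i^{s'}-\gamma_i^s)+\calO(1).
\end{equation}
Call $i$ \emph{active} in $I$ if $\sum_{t\in I}z_i^t>1$.
If $[s,s')\subset I$, then a strategy inactive in $I$ contributes at most $2\ep$ to the sum in~\eqref{eq:lag}.
We prove by induction on $\ell\ge1$ that $E(I)=\calO(|I|^{1-1/\ell})$ whenever at most $\ell+2$ strategies are active in $I$.
The lemma is the case $\ell=d$.

For $\ell=1$, one player, say Player 2, has at most one active strategy. Then $\sum_{t\in I}\|\bby^t-\bbe_k\|_1\le2m$ for some $k$.
By~\eqref{eq:bregman},
\[
E_t~\le~\ep\langle\bbx^{t+1}-\bbx^t,\bbA\bbe_k\rangle+2\ep\|\bby^t-\bbe_k\|_1+\ep\|\bby^{t+1}-\bby^t\|_1.
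\]
The first term telescopes and the other two have bounded sums, so $E(I)=\calO(1)$.

For $\ell\ge2$, cut $I$ into $\calO(|I|^{1/\ell})$ windows of length at most $L:=\lceil|I|^{1-1/\ell}\rceil$.
Call a window \emph{full} if every strategy active in $I$ is active in it.
Let $[s,s')$ be the part of $I$ up to the end of the last full window; it is empty if there is none.
Each strategy active in $I$ has probability above $1/L$ at some time in that window, so its lag at time $s'$ is $\calO(L)$.
By~\eqref{eq:lag}, $E([s,s'))=\calO(L)$.
Each later window has at most $\ell+1$ active strategies. By induction, these windows contribute
$\calO(|I|^{1/\ell}L^{1-1/(\ell-1)})=\calO(|I|^{1-1/\ell})$ in total.
\end{proof}

The sum of the two players' regrets is $\Psi(\bbr^T-\bbr^0)/\ep$. For a fixed start it is therefore $\calO(T^{1-1/d})$, as claimed in the introduction.

\subsection{From Volume and Energy to Sensitivity}\label{sect:sens}

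In the next two paragraphs, we fix a starting point for which Corollary~\ref{co:log} holds.

\parabold{Arbitrary Games.}
Let $w_t:=\sqrt{C(\bbr^t)}+\|\bbz^{t+1}-\bbz^t\|$ and $w(J):=\sum_{t\in J}w_t$.
By Corollary~\ref{co:log}, \eqref{eq:bregman} and Lemma~\ref{lm:energy}, $\sum_{t<T}w_t^2=\calO(T^{1-1/d})$.
The Cauchy--Schwarz inequality gives $w([0,T))=\calO(T^{1-1/(2d)})$.

Let $\bbZ_t:=\bbK\bbH(\bbr^t)$. The identity $(\bbK\bbH)^2=\bbK\bbH^{1/2}(\bbH^{1/2}\bbK\bbH^{1/2})\bbH^{1/2}$ shows that $\|\bbZ_t^2\|=\calO(w_t)$.
Also, $\bbH$ is a Lipschitz function of $\bbz$. So there is a constant $c$ such that, for $s,t$ in any interval $J$,
\[
\|\bbZ_t\bbZ_s\|~\le~\|\bbZ_s^2\|+\|\bbZ_t-\bbZ_s\|\,\|\bbZ_s\|~\le~c\cdot w(J).
\]
Suppose $|J|\le L$, and expand the ordered product of the matrices $\bbI+\ep\bbZ_t$ over $t\in J$.
There are at most $L^j/j!$ terms with $j$ factors. Bounding the factors in consecutive pairs shows that the product has norm at most
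$(1+\calO(L))\exp\big(\ep L\sqrt{c\,w(J)}\big)$.
Now cut $[0,T)$ into $\calO(T/L)$ such intervals, with $L:=\lceil T^{1/(6d)}\rceil$. By Cauchy--Schwarz again,
\[
\ln\|\DF^T\|~=~\calO\left(\frac TL\log T+L\sqrt{\frac TL\cdot T^{1-1/(2d)}}\right)~=~\calO\big(T^{1-1/(6d)}\log T\big).
\]
Since $\det\DF^T\ge1$, the smallest singular value is at least $\|\DF^T\|^{-(n+m-1)}$. So all singular values are $e^{o(T)}$.

\parabold{Games Without Ties.}
Call $\bbA$ \emph{tie-free} if any two entries in the same row or column differ, say by at least $\alpha>0$.
Generic games, Matching-Pennies and Rock-Paper-Scissors are tie-free.
We have $\Var_\bbx(\bbv)=\frac12\sum_{j\ne j'}x_jx_{j'}(v_j-v_{j'})^2$ and $\diag(\bby)=\bbH_\bby+\bby\bby\trans$. Hence
\[
\frac{\alpha^2}{2}\tr\bbH_\bbx~\le~\sum_ky_k\Var_\bbx(\bbA\bbe_k)~=~C(\bbr)+\Var_\bbx(\bbA\bby),
\]
and symmetrically for $\bby$. By~\eqref{eq:var}, $\tr\bbH(\bbr^t)=\calO(C(\bbr^t)+E_t)$, so $\sum_{t<T}\tr\bbH(\bbr^t)=\calO(T^{1-1/d})$.
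This sum controls sensitivity, since $\|\bbM\|\le1+\calO(\tr\bbH)$.
It also controls the distance from pure strategies, since $\tr\bbH_\bbx=1-\|\bbx\|^2\ge1-\max_jx_j$.

\parabold{Counting Trajectories.}
By~\eqref{eq:bregman} and Lemma~\ref{lm:energy}, \emph{every} primal trajectory has length $\calO(T^{1-1/(2d)})$ up to time $T$.
Mark time $0$, and then each time at which the trajectory is farther than $\eta/4$ from its last marked position.
There are $\calO(T^{1-1/(2d)})$ marks. Record each marked time, with the nearest point of a fixed finite $(\eta/4)$-net.
Two trajectories with the same record are not $(T,\eta)$-separated, and there are $\calO(T)$ possibilities for each entry of a record.

\smallskip
Together, the three arguments prove the following.

\begin{theorem}\label{th:zero}
Let both players use MWU with any step-size $\ep>0$ in any $n\times m$ zero-sum game, and let $d=n+m-2$.
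\begin{enumerate}[label=(\alph*)]
\item For almost every starting point, $\ln\|\DF^T\|=\calO(T^{1-1/(6d)}\log T)$, and all Lyapunov exponents are zero.
\item If the game is tie-free, then for almost every starting point $\ln\|\DF^T\|=\calO(T^{1-1/d})$.
Moreover, in all but $\calO(T^{1-1/d}/\delta)$ of the first $T$ steps, each player puts probability at least $1-\delta$ on a single strategy.
\item For every $\eta>0$, $\ln\calN(\rr^{n+m},T,\eta)=\calO(T^{1-1/(2d)}\log T)$. In particular, the topological entropy is zero.
\end{enumerate}
\end{theorem}

The word ``almost'' cannot be removed. At a fully-mixed equilibrium of a non-trivial game,
$\bbM$ is constant along the trajectory and $\det(\bbM)>1$.

\section{Permanent Chaos in Matching-Pennies}

Let $\bbA=\left[\begin{smallmatrix}1&-1\\-1&1\end{smallmatrix}\right]$.
The version with payoffs $0$ and $1$ in~\cite{CP19} gives the same dynamic with $\ep$ halved.
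The sums $p_1+p_2$ and $q_1+q_2$ are conserved, so we work in the plane with coordinates $u=(p_1-p_2)/2$ and $v=(q_1-q_2)/2$.
The equilibrium is the origin, Player 1 plays Heads with probability $(1+\tanh u)/2$, and
\[
F(u,v)~=~(u+\ep\tanh v~,~v-\ep\tanh u).
\]
Up to a conserved term, the energy is $\Lambda:=\ln\cosh u+\ln\cosh v$.
The two variances in~\eqref{eq:var} are $\sech^2u\tanh^2v$ and $\sech^2v\tanh^2u$.
Hence $\Lambda\circ F-\Lambda$ has a positive minimum on every compact set that avoids the origin. It follows that
\begin{equation}\label{eq:back}
F^{-s}\to0\quad\text{uniformly on bounded sets, as }s\to\infty.
\end{equation}

\subsection{Upper Bounds}

\begin{lemma}\label{lm:upper}
For each $c>0$, we have $\ln\|\DF^T\|=\calO(\sqrt T)$ and $\det\DF^T=\calO(1)$ uniformly on $\{\Lambda\ge c\}$.
For each bounded set $U$ and each $\eta>0$, we have $\ln\calN(U,T,\eta)=\calO(\sqrt T)$.
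\end{lemma}

\begin{proof}
The set $\{\Lambda\ge c\}$ is forward invariant, and $\max\{|u|,|v|\}$ is bounded away from zero on it.
So~\eqref{eq:var} gives $\mu_t:=\max\{\sech^2u_t,\sech^2v_t\}=\calO(E_t)$.
At step $t$ we have $\|\DF\|\le1+\ep\mu_t$, and the first bound follows from Lemma~\ref{lm:energy} with $d=2$.
Since $E_t=\Lambda_{t+1}-\Lambda_t$ is bounded,
\[
\det\DF-1~=~\ep^2\sech^2u_t\,\sech^2v_t~\le~\ep^2\mu_te^{-\Lambda_t}~=~\calO\big(e^{-\Lambda_t}-e^{-\Lambda_{t+1}}\big).
\]
This telescopes, which proves the second bound.

For the third, choose $c$ so that $\{\Lambda<2c\}$ has primal diameter at most $\eta$.
Group the starting points by the first time $t_0\le T$ at which $\Lambda\ge2c$. Those with no such time are not separated from each other.
The positions at time $t_0$ lie in a bounded set that does not depend on $t_0$.
Suppose two of them are within $e^{-c'\sqrt T}$, where $c'$ is a large constant.
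Then the segment between them lies in $\{\Lambda\ge c\}$, so by the first bound the two starting points are not separated.
Hence $\calN(U,T,\eta)=\calO(Te^{2c'\sqrt T})$.
\end{proof}

\subsection{A Standard Map at Infinity}

The map $F$ commutes with the rotation $\rho(u,v):=(-v,u)$, so we can follow the spiral one quarter-turn at a time.
Let $m_k:=\lfloor k/2\rfloor$, and define
\[
\chi_k(a,b):=(a-m_k\ep~,~b+m_{k+1}\ep),\qquad G_k:=\chi_{k+1}^{-1}\circ\rho\circ F^{2m_k+1}\circ\chi_k .
\]
If $\xi_{k+1}=G_k(\xi_k)$ for all $k\ge k_0$, then
\begin{equation}\label{eq:times}
F^{t_k}(\chi_{k_0}(\xi_{k_0}))=\rho^{k_0-k}(\chi_k(\xi_k)),\qquad\text{where }t_k:=\sum_{k_0\le j<k}(2m_j+1)=\Theta(k^2).
\end{equation}
The maps $G_k$ turn out to converge to the area-preserving map
\[
G(a,b):=(g(a)-b~,~a),\qquad\text{where }g(a):=\lim_{N\to\infty}\ep\sum_{s=-N}^{N}\tanh(a+s\ep).
\]
The orbits $(a_k,a_{k-1})$ of $G$ are the solutions of the recurrence
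\begin{equation}\label{eq:rec}
a_{k+1}-2a_k+a_{k-1}~=~\psi(a_k),\qquad\text{where }\psi(a):=g(a)-2a.
\end{equation}
With a sine in place of $\psi$, this would be the standard map. The next lemma is proved in Appendix~\ref{app:g}.

\begin{lemma}\label{lm:g}
The function $\psi$ is odd and $\ep$-periodic. It is positive on $(0,\ep/2)$ and negative on $(\ep/2,\ep)$, and $|\psi'|\le\psi'(0)$.
Moreover, $g'>0$, $g'(\ep/2)<2$, $g'''(\ep/2)\ne0$, and $g'(0)=\lambda+1/\lambda$ for some $\lambda$ with $1<\lambda<e^\ep$.
\end{lemma}

We write $\delta_k:=k^2e^{-k\ep}$.

\begin{lemma}\label{lm:turn}
Uniformly for $(a,b)$ in a bounded set, $k\ge1$ and $0\le t\le2m_k+1$,
\begin{equation}\label{eq:turn}
F^t(\chi_k(a,b))=\Big(a+(t-m_k)\ep~,~~b+m_{k+1}\ep-\ep\sum_{s=0}^{t-1}\tanh\big(a+(s-m_k)\ep\big)\Big)+\calO(\delta_k).
\end{equation}
In particular, $G_k=G+\calO(\delta_k)$ on bounded sets.
\end{lemma}

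\begin{proof}
Let $(u_t,v_t)$ be the left side, and let $(\bar u_t,\bar v_t)$ be the main term on the right.
Since $\tanh\le1$, we have $u_t\le\bar u_t$, and hence $v_t\ge\bar v_t$.
The sequence $\bar v_t$ is concave and equals $k\ep/2+\calO(1)$ at both ends of the range.
So $v_t\ge k\ep/2-\calO(1)$, and $1-\tanh v_t=\calO(e^{-k\ep})$.
Summing over time gives $u_t-\bar u_t=\calO(ke^{-k\ep})$, and summing again gives $v_t-\bar v_t=\calO(\delta_k)$.

At $t=2m_k+1$, the sum times $\ep$ is $g(a)+\calO(e^{-k\ep})$.
As $m_k+1=m_{k+2}$, applying $\rho$ gives $\chi_{k+1}(G(a,b))+\calO(\delta_k)$.
\end{proof}

The inequality $\lambda<e^\ep$ says that these errors decay faster than $G$ can amplify them.
For this reason MWU follows every bounded orbit of $G$.

\begin{lemma}\label{lm:shadow}
Let $B\subset\rr^2$ be bounded. For every large $k_0$ there is a continuous surjection $W:\rr^2\to\rr^2$ with the following property.
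If the forward $G$-orbit of $W(\xi)$ lies in $B$, then the sequence $\xi_{k_0}=\xi$, $\xi_{k+1}=G_k(\xi_k)$ satisfies
\[
\xi_k~=~G^{k-k_0}(W(\xi))+\calO(\delta_k)\qquad\text{for all }k\ge k_0.
\]
The hidden constant depends only on $B$ and $\ep$.
\end{lemma}

\begin{proof}
Use the norm $\|(a,b)\|_*:=|b|+|b-a|/(\lambda-1)$. We have $G^{-1}(a,b)=(b,\,2b-a+\psi(b))$ and $|\psi'|\le(\lambda-1)^2/\lambda$.
So the derivative of $G^{-1}$ maps $(\alpha,\beta)$ to a vector of norm at most
\[
|\beta|+\frac{\lambda}{\lambda-1}\Big(|\beta-\alpha|+\frac{(\lambda-1)^2}{\lambda}|\beta|\Big)~=~\lambda\|(\alpha,\beta)\|_*.
\]
Thus $G^{-1}$ is $\lambda$-Lipschitz.
Multiplying $G_k-G$ by a fixed cutoff function, we get continuous maps $\tilde G_k$ that equal $G_k$ within distance $1$ of $B$
and equal $G+\calO(\delta_k)$ everywhere. Define
\[
W_k~:=~\lim_{N\to\infty}G^{-(N-k)}\circ\tilde G_{N-1}\circ\cdots\circ\tilde G_k .
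\]
The terms with indices $N$ and $N+1$ differ by $\calO(\lambda^{N+1-k}\delta_N)$.
Since $\lambda<e^\ep$, the limit is uniform and $W_k=\mathrm{id}+\calO(\delta_k)$.
So $W_k$ is continuous, and it is onto by Brouwer's theorem. By construction, $W_{k+1}\circ\tilde G_k=G\circ W_k$.

Take $W:=W_{k_0}$. The orbit $\tilde\xi_k$ of $\xi$ under the maps $\tilde G_k$ satisfies $W_k(\tilde\xi_k)=G^{k-k_0}(W(\xi))\in B$.
For large $k_0$ it therefore stays within distance $1$ of $B$, so $\tilde\xi_k=\xi_k$.
\end{proof}

We need two facts about $G$, both valid for every $\ep>0$. They are proved in Appendices~\ref{app:g} and~\ref{app:symbolic} respectively.

\begin{proposition}\label{pr:stable}
The fixed point $Q:=(\ep/2,\ep/2)$ of $G$ is Lyapunov stable.
\end{proposition}

\begin{proposition}\label{pr:symbolic}
For every integer $L\ge1$, the following holds for all large integers $N$.
For every sequence $\omega_1,\omega_2,\ldots\in\{\pm1\}$, the recurrence~\eqref{eq:rec} has a solution $(a_k)_{k\in\zz}$
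with $|a_k|\le L\ep$ for all $k$, and $\omega_ja_{jN}\ge(L-\frac12)\ep$ for all $j\ge1$.
\end{proposition}

\subsection{Coin Tossing Next to Stability}

\begin{theorem}\label{th:MP}
Let both players use MWU with any step-size $\ep>0$ in Matching-Pennies.
Let $U$ be any bounded neighbourhood of the equilibrium, and let $0<\eta<1/3$.
\begin{enumerate}[label=(\alph*)]
\item There are times $T_1<T_2<\cdots$ with $T_j=\Theta(j^2)$ and the following property.
For every infinite sequence $\omega$ of Heads and Tails, there is a starting point in $U$ from which, for every $j$,
Player 1 plays $\omega_j$ at time $T_j$ with probability at least $1-\eta$.
\item $\ln\calN(U,T,\eta)=\Theta(\sqrt T)$.
\item $U$ contains a Lyapunov stable starting point.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Identify Heads with $+1$. Choose $L$ with $\tanh((L-\frac12)\ep-1)\ge1-2\eta$, and take $N$ in Proposition~\ref{pr:symbolic} divisible by $4$.
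Apply Lemma~\ref{lm:shadow} to $B=[-L\ep,L\ep]^2$.
Given $\omega$ and its solution $(a_k)$, choose $\xi$ with $W(\xi)=(a_0,a_{-1})$, and start MWU at $\chi_{k_0}(\xi)$.

For $k=k_0+jN$, the rotation in~\eqref{eq:times} is the identity.
By Lemmas~\ref{lm:turn} and~\ref{lm:shadow}, at time $t_k+m_k$ we have $u=a_{jN}+\calO(\delta_k)$.
For $k_0$ large, independently of $\omega$, the error is at most $1$. Then $\omega_j$ has probability at least $1-\eta$.
All these starting points lie in one bounded set, so by~\eqref{eq:back} a single map $F^{-s}$ moves them into $U$.
Take $T_j:=s+t_k+m_k$.

(b) By (a), there are $2^j$ pairwise $(T_j,\eta)$-separated points in $U$. The upper bound is in Lemma~\ref{lm:upper}.

(c) Apply Lemma~\ref{lm:shadow} to the unit ball around $Q$, and choose $\xi$ with $W(\xi)=Q$. Let $0<\eta'<1$.
By Proposition~\ref{pr:stable} and the continuity of $W$, for all $\xi'$ near $\xi$ the $G$-orbit of $W(\xi')$ stays within $\eta'$ of $Q$.
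Hence $\|\xi'_k-\xi_k\|\le\eta'+\calO(\delta_k)$.
The main term of~\eqref{eq:turn} is Lipschitz in $(a,b)$ uniformly in $k$ and $t$, because its partial derivatives are bounded by $g'(0)$.
So the two MWU trajectories are $\calO(\eta'+\delta_k)$ apart during $[t_k,t_{k+1}]$.
This is $\calO(\eta')$ after a time that does not depend on $\xi'$, and continuity handles the finitely many earlier steps.
Thus $\chi_{k_0}(\xi)$ is Lyapunov stable. So are its preimages under the iterates of $F$, and by~\eqref{eq:back} one of them lies in $U$.
\end{proof}

Among the $2^j$ points in the proof of (b), two are at distance $\calO(2^{-j/2})=e^{-\Omega(\sqrt{T_j})}$,
yet they lead to almost opposite play by time $T_j$. This is the butterfly effect announced in the introduction.
It does not come from volume growth. By Lemma~\ref{lm:upper}, the flow of any compact set that avoids the equilibrium has bounded volume for all time.

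\section{Generalization to FTRL and Graphical Constant-sum Games}

In a graphical constant-sum game, every edge of a graph carries a constant-sum bimatrix game,
and each player uses one mixed strategy on all of her edges.
Subtracting the constants changes neither the strategies nor the Jacobians.
The vector of payoffs is then $\bbK\bbz$ for a skew-symmetric $\nu\times\nu$ matrix $\bbK$, where $\nu$ is the total number of strategies.

Suppose Player $i$ uses FTRL with a strictly convex regularizer $h_i$. The update is again $F(\bbr)=\bbr+\ep\bbK\nabla\Phi(\bbr)$, now with
\[
\Phi(\bbr)~=~\sum_i\max_{\bbx_i}\left\{\langle\bbp_i,\bbx_i\rangle-h_i(\bbx_i)\right\},
\]
where $\bbx_i$ ranges over her simplex. Different step-sizes are absorbed by scaling the $h_i$. We consider two conditions:
\begin{enumerate}[label=(\Alph*)]
\item $\Phi$ is twice continuously differentiable;
\item each $h_i$ is bounded, and $\bbH=\nabla^2\Phi$ is a Lipschitz function of $\bbz=\nabla\Phi$.
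\end{enumerate}
The separable regularizers of~\cite[Section 5]{CP19} satisfy (A).
For them, the blocks of $\bbH$ are $\diag(\bbv)-\bbv\bbv\trans/\sum_jv_j$ with $v_j=1/h_{ij}''(x_{ij})$.
So (B) holds if the $h_{ij}$ are bounded and each $1/h_{ij}''$ is positive and Lipschitz on $(0,1]$.
Examples are $h_{ij}(x)=x\ln x$ and $h_{ij}(x)=-\sqrt x$.

The proof of Lemma~\ref{lm:det} used only that $\bbK$ is skew-symmetric and that $\Phi$ is convex and $C^2$ with bounded gradient.
So it applies under (A). If (B) also holds, then $\bbH$ is bounded.
Hence Corollary~\ref{co:log} holds, and so does~\eqref{eq:bregman} with another positive constant in place of $\frac12$.

In the proof of Lemma~\ref{lm:energy}, $\Phi-\Psi$ is still bounded, where $\Psi$ now sums over all players, and lags still change by $\calO(1)$ per step.
Comparing a player's mixed strategy with her best pure strategy shows that her expected lag is at most the oscillation of her regularizer.
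So $z_i^t\gamma_i^t=\calO(1)$ for every strategy $i$.
We start the induction with the intervals in which no strategy is active, where~\eqref{eq:lag} gives $E(I)=\calO(1)$.
The same inductive step gives $E(I)=\calO(|I|^{1-1/\ell})$ when at most $\ell-1$ strategies are active.
The first and third arguments of Section~\ref{sect:sens} then apply unchanged.

\begin{theorem}
Let the players of a graphical constant-sum game use FTRL with arbitrary constant step-sizes.
Under (A), the update is a diffeomorphism with $\det(\bbM)\ge1+\ep^2C(\bbr)$ everywhere,
where $C(\bbr)=\frac12\|\bbH^{1/2}\bbK\bbH^{1/2}\|_{\mathsf F}^2$.
Under (A) and (B), parts (a) and (c) of Theorem~\ref{th:zero} hold with $d$ replaced by $\nu+1$.
\end{theorem}

\appendix

\section{The Limit Map Has a Stable Fixed Point}\label{app:g}

\subsection{Proof of Lemma~\ref{lm:g}}

Pair the terms $s$ and $-s$ in the definition of $g$. The resulting series converges to an odd meromorphic function on $\cc$,
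with simple poles at $\ii\pi/2+\ii\pi\zz+\ep\zz$. Shifting the index gives $g(a+\ep)=g(a)+2\ep$, so $\psi$ is odd and $\ep$-periodic.

The Fourier transform of $\sech^2$ at frequency $\omega$ is $\pi\omega/\sinh(\pi\omega/2)$. For real $a$, Poisson summation gives
\[
0~<~g'(a)~=~\ep\sum_{s\in\zz}\sech^2(a+s\ep)~=~2+4\sum_{j\ge1}\frac{\pi^2j/\ep}{\sinh(\pi^2j/\ep)}\cos\frac{2\pi ja}{\ep}.
\]
Hence $|\psi'|\le\psi'(0)$ and $g'(0)>2$.
Using $\sinh x\ge x^3/6$, we get $g'(0)\le2+4\ep^2/\pi^2<2\cosh\ep$. This gives $1<\lambda<e^\ep$.

The function $g''$ is elliptic, with periods $\ep$ and $\ii\pi$ and one triple pole per cell. So it has exactly three zeros per cell, counted with multiplicity.
Being odd, it vanishes at $0$, $\ep/2$ and $\ep/2+\ii\pi/2$. These zeros are therefore simple, and there are no others.
In particular $g'''(\ep/2)\ne0$, and $g'$ strictly decreases on $[0,\ep/2]$ from its maximum at $0$.
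So $\psi$ is strictly concave on $[0,\ep/2]$ and vanishes at both ends.
It follows that $\psi>0$ on $(0,\ep/2)$ and $g'(\ep/2)<2$. The sign on $(\ep/2,\ep)$ follows from $\psi(\ep-a)=-\psi(a)$. \qed

\subsection{Proof of Proposition~\ref{pr:stable}}

We use Moser's stability theorem~\cite[\S\S32--34]{SM}.
Suppose a real-analytic area-preserving planar map has a fixed point with eigenvalues $e^{\pm\ii\theta}$, where $e^{\ii j\theta}\ne1$ for $1\le j\le4$.
Its Birkhoff normal form is $\zeta\mapsto e^{\ii\theta}\zeta(1+\ii\beta|\zeta|^2)+\calO(|\zeta|^4)$.
The theorem says that the fixed point is Lyapunov stable if $\beta\ne0$.

By Lemma~\ref{lm:g}, $g'(\ep/2)=2\cos\theta$ with $0<\theta<\pi/2$, so the condition on $\theta$ holds.
Let $b_k:=a_k-\ep/2$ and $\kappa:=g'''(\ep/2)/6\ne0$. Since $\psi$ is odd about $\ep/2$,
\[
b_{k+1}+b_{k-1}~=~2b_k\cos\theta+\kappa b_k^3+\calO(b_k^5).
\]
Put $\zeta:=b_k-e^{-\ii\theta}b_{k-1}$, so that $b_k=\operatorname{Im}(e^{\ii\theta}\zeta)/\sin\theta$. The map becomes
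\[
\zeta~\mapsto~e^{\ii\theta}\zeta+\frac{\kappa}{\sin^3\theta}\big(\operatorname{Im}(e^{\ii\theta}\zeta)\big)^3+\calO(|\zeta|^5).
\]
There are no quadratic terms, so normalization leaves the coefficient of $\zeta^2\bar\zeta$ unchanged.
That coefficient is $-3\ii\kappa e^{\ii\theta}/(8\sin^3\theta)$. Hence $\beta\ne0$. \qed

\section{The Limit Map Has No Saddle Connection}\label{app:split}

The origin is a saddle of $G$ with eigenvalues $\lambda^{\pm1}$.
By Poincar\'e's theorem (see~\cite{CFL}), its unstable manifold has a holomorphic parametrization $\Gamma$ near $s=0$, real for real $s$, with
\[
G(\Gamma(s))=\Gamma(\lambda s),\qquad\Gamma(s)=(\sigma(s),\sigma(s/\lambda)),\qquad\sigma(0)=0,\quad\sigma'(0)=1.
\]
Extend $\Gamma$ by $\Gamma(s)=G^k(\Gamma(s/\lambda^k))$ to the set $\calD\subset\cc$ on which this iteration meets no pole of $g$.
Thus $\lambda s\in\calD$ if and only if $s\in\calD$ and $\sigma(s)$ is not a pole.
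The complement of a closed countable set in a disc is connected, and a non-constant holomorphic function has countable fibres.
By induction over discs growing by the factor $\lambda$, the set $\calD$ is open, connected, and has countable complement.
It contains $\rr$, and $\Gamma(\rr)$ is the real unstable manifold.
Since $G$ is injective with Jacobian determinant $1$, the map $\Gamma:\calD\to\cc^2$ is an injective immersion.

\begin{lemma}\label{lm:split}
There is an $s>0$ such that $\sigma(\lambda^ks)$ does not converge to $\ep$ as $k\to\infty$.
\end{lemma}

\begin{proof}
\emph{Step 1: $\sigma$ is unbounded in every neighbourhood of $\infty$.}
If $\calD=\cc$, this is Liouville's theorem. Otherwise there is an $s_0\in\calD$, necessarily non-zero, such that $\sigma(s_0)$ is a pole of $g$.
The identity $\sigma(\lambda s)=g(\sigma(s))-\sigma(s/\lambda)$ shows that $\sigma$ has a pole at $\lambda s_0$,
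and a punctured neighbourhood of this point lies in $\calD$.
The poles of $g$ form an unbounded set. So there is an $s_1\in\calD$, as close to $\lambda s_0$ as we like, such that $\sigma(s_1)$ is a pole of $g$.
Repeating this gives poles of $\sigma$ that tend to $\infty$.

\smallskip
We now assume that the lemma is false, and derive a contradiction to Step 1.

\smallskip
\emph{Step 2: a transition map.}
The involution $\iota(a,b):=(\ep-b,\ep-a)$ satisfies $\iota G\iota=G^{-1}$, and it swaps $(0,0)$ with $(\ep,\ep)$.
By assumption, for each $s>0$ the backward orbit of $\iota\Gamma(s)$ tends to the origin, so $\iota\Gamma(s)\in\Gamma(\rr)$.
Hence the set $\{(s,w)\in\calD^2:\Gamma(s)=\iota\Gamma(w)\}$ is uncountable.
Let $X$ be the set of its non-isolated points. Then $X$ is non-empty and closed in $\calD^2$.

Two embedded holomorphic discs coincide near any non-isolated point of their intersection.
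As $\Gamma$ is an injective immersion, $X$ is the graph of an injective holomorphic map $\varphi:\Omega\to\calD$ on an open set $\Omega\subset\calD$.
Let $Z:=\hat\cc\setminus\calD$, a countable compact subset of the Riemann sphere.
Since $X$ is closed, all limit values of $\varphi$ at points of $\calD\setminus\Omega$ lie in $Z$.

\smallskip
\emph{Step 3: $\varphi$ is a M\"obius map.}
We argue as in Rad\'o's theorem, using the following facts from~\cite[Chapter 3]{Ransford}.
A subharmonic function on a domain is either identically $-\infty$, or equals $-\infty$ only on a polar set.
Countable unions of Borel polar sets are polar.
Closed polar sets have empty interior and are removable for bounded holomorphic functions.

Fix a closed disc $B\subset\Omega$ with centre $s_*$, and put $f:=1/(\varphi-\varphi(s_*))$.
By injectivity, $f$ is bounded on $\Omega\setminus B$.
Let $\{\zeta_1,\zeta_2,\dots\}\subset\cc$ be the image of $Z$ under $w\mapsto1/(w-\varphi(s_*))$. It is compact.
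The function $P(\zeta):=\sum_j2^{-j}\ln|\zeta-\zeta_j|$ is subharmonic and is finite off this set.
By upper semicontinuity, it tends to $-\infty$ at each $\zeta_j$.

Consider the function that equals $P\circ f$ on $\Omega\setminus B$ and $-\infty$ on $\calD\setminus\Omega$.
By Step 2 it is upper semicontinuous, and hence subharmonic, on the domain $\calD\setminus B$. It is not identically $-\infty$.
So $\calD\setminus\Omega$ is polar, and therefore so is $\hat\cc\setminus\Omega$.
Thus $f$ extends to a meromorphic function on $\hat\cc$ whose only pole is a simple one at $s_*$.
This makes $f$, and hence $\varphi$, a M\"obius map. Also, $\Omega$ is dense.

\smallskip
\emph{Step 4: the contradiction.}
Applying $G^{-1}$ to $\Gamma(s)=\iota\Gamma(\varphi(s))$ gives $\Gamma(s/\lambda)=\iota\Gamma(\lambda\varphi(s))$ whenever $\lambda\varphi(s)\in\calD$.
Hence $\varphi(s/\lambda)=\lambda\varphi(s)$ identically.
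So $\varphi$ sends the repelling fixed point $\infty$ of $s\mapsto s/\lambda$ to the repelling fixed point $0$ of $w\mapsto\lambda w$.
Therefore $\Gamma(s)=\iota\Gamma(\varphi(s))$ is bounded for large $s\in\Omega$, and by density for all large $s\in\calD$. This contradicts Step 1.
\end{proof}

\section{The Limit Map Follows Any Binary Sequence}\label{app:symbolic}

We prove Proposition~\ref{pr:symbolic}. A sequence is a \emph{subsolution} at $k$ if $g(a_k)\le a_{k-1}+a_{k+1}$,
and a \emph{supersolution} at $k$ if the reverse inequality holds.
Raising the two neighbours preserves the subsolution inequality. So does adding a multiple of $\ep$ to the whole sequence, or reversing the index.
Negation turns subsolutions into supersolutions.

\parabold{Finding a Ramp.}
A \emph{ramp} is a finite sequence
\[
c_0<0\le c_1\le\cdots\le c_\ell=c_{\ell+1},\qquad c_\ell\in(\ep/2,\ep),
\]
which is a subsolution at $1,\dots,\ell$. We show that one exists.

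Let $a_k:=\sigma(\lambda^ks)$, with $s$ from Lemma~\ref{lm:split}. This solution is positive and strictly increasing for very negative $k$.
If it kept increasing and stayed at most $\ep$, it would converge to a zero of $\psi$.
That zero is not $\ep$, by the choice of $s$. It is not $\ep/2$ either, because by~\eqref{eq:rec} the increments grow on $(0,\ep/2)$.
So there is a first $k$ at which one of the following happens.
\begin{itemize}[leftmargin=0.2in]
\item \emph{Overshoot:} $a_{k+1}>\ep$.
\item \emph{Turn:} $a_{k+1}\le a_k$. Here $\psi(a_k)<0$, so $a_k\in(\ep/2,\ep)$. If $a_{k+1}=a_k$, then $a_{k+2}<a_{k+1}$.
\end{itemize}
Fix a very negative index $k_1$. By continuity, any solution that passes close enough to $(a_{k_1},a_{k_1-1})$ behaves in the same way afterwards.
In the first case it increases until it exceeds $\ep$. In the second it increases until it turns at a value in $(\ep/2,\ep)$.

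The lines spanned by $(0,-1)$ and $(1,1)$ are transversal to the stable direction $(1,\lambda)$ at the origin.
By the inclination lemma~\cite[Section 6.2]{KH}, each line contains points whose orbits stay in a small neighbourhood of the origin
until they pass as close as we like to $(a_{k_1},a_{k_1-1})$.
For small $\xi>0$, the solutions with $(b_1,b_0)=(0,-\xi)$ or $(b_1,b_0)=(\xi,\xi)$ increase strictly from index $1$ while they are in that neighbourhood.
Those with $\xi<0$ are their negatives. So the points supplied by the inclination lemma have $\xi>0$.

In the case of a turn, the first line gives a solution with $b_0<0=b_1<\cdots<b_\ell\in(\ep/2,\ep)$ and $b_{\ell+1}\le b_\ell$.
Raising $b_{\ell+1}$ to $b_\ell$ gives a ramp.
In the case of an overshoot, the second line gives a solution with $\xi=b_0=b_1<\cdots<b_\ell\le\ep<b_{\ell+1}$.
Then $c_k:=\ep-b_{\ell+1-k}$ is a ramp.

\parabold{Stacking Ramps.}
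We may assume that $c_\ell\ge\ep+c_0$. Otherwise, $\psi\le-\mu$ on $[c_\ell,\ep+c_0]$ for some $\mu>0$,
and we prolong the ramp from $c_\ell$ up to $\ep+c_0$ in increments of at most $\mu$.
The new second differences are at least $-\mu$, so the result is again a ramp.

Let $w$ be the sequence that runs through
\[
\ldots,0,0,\quad c_1,\dots,c_\ell,\quad\ep+c_1,\dots,\ep+c_\ell,\quad\ldots,\quad(2L-1)\ep+c_1,\dots,(2L-1)\ep+c_\ell,
\]
and then through the same entries in reverse order, so that the top value appears twice in a row.
Each shifted copy $i\ep+c_1,\dots,i\ep+c_\ell$ above is preceded by a value at least $i\ep+c_0$, and followed by a value at least $i\ep+c_\ell$.
At the zeros, the subsolution inequality holds because $w\ge0$. So $w$ is a subsolution everywhere.
It has finite support and values in $[0,2L\ep]$. Index it so that $w_0\ge(2L-\frac12)\ep$.

\parabold{Trapping a Solution.}
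Let $N$ be large enough that the translates $w_{\cdot-jN}$ have disjoint supports. Define
\[
\underline a_k:=-L\ep+\sum_{j:\,\omega_j=+1}w_{k-jN},\qquad\overline a_k:=L\ep-\sum_{j:\,\omega_j=-1}w_{k-jN}.
\]
These are a subsolution and a supersolution respectively, and $-L\ep\le\underline a\le\overline a\le L\ep$.
Since $g$ is an increasing bijection of $\rr$, the operator $(a_k)\mapsto\big(g^{-1}(a_{k-1}+a_{k+1})\big)$ preserves order.
Its iterates starting from $\underline a$ increase and stay below $\overline a$.
They converge pointwise to a solution $a$ of~\eqref{eq:rec} with $\underline a\le a\le\overline a$.
At $k=jN$, these inequalities give $\omega_ja_{jN}\ge(L-\frac12)\ep$. \qed

\end{document}
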